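\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title{On the invariant $\nu(G)$ for groups of the form $C_2^r\oplus C_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=C_2^r\oplus C_{2n}$ and let $T$ be a zero-sum free sequence over $G$ of length
$\mathsf d(G)-1$. Geroldinger and Yang proved that the nonzero elements which are not
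subsequence sums of $T$ all avoid one subgroup of index two, provided that $r\in\{1,2\}$, or
that $r=4$ and $n>70$ is odd. Their proofs rest on classifications of the longest minimal
zero-sum sequences. We give short proofs that quote no such classification. For $r=4$ the
argument covers all odd $n>50$.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

For a nontrivial finite abelian group $G$, write $G^\bullet=G\setminus\{0\}$ and let
$\mathsf d(G)$ be the largest length of a zero-sum free sequence over $G$. If a zero-sum free
sequence $T$ has this length, then its set $\Sigma(T)$ of subsequence sums is all of
$G^\bullet$. The invariant $\nu(G)$, due to van Emde Boas \cite{Em69}, describes what shorter
sequences can miss. It is the least $\ell\ge0$ such that every zero-sum free $T$ with
$|T|\ge\ell$ satisfies
\begin{equation}\label{def}
G^\bullet\setminus\Sigma(T)\subseteq\alpha+H
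\quad\text{for some subgroup $H\subsetneq G$ and some $\alpha\in G\setminus H$.}
\end{equation}
For groups of even order, $\nu_2(G)$ is defined in the same way with the extra requirement
$(G:H)=2$. Gao \cite{Ga00} conjectured that $\nu(G)=\mathsf d(G)-1$ for all $G$. Geroldinger
and Yang \cite[Lemma 4.1, Theorems 4.7 and 5.5]{GY} proved that
\begin{equation}\label{main}
\nu(G)=\nu_2(G)=\mathsf d(G)-1
\end{equation}
for $G=C_2^r\oplus C_{2n}$, if $r\in\{1,2\}$, or if $r=4$ and $n>70$ is odd. Geroldinger, Wang,
and Yang \cite{GWY} then showed that the conjecture fails for $r=3$ and odd $n\ge3$.

The proof for $r=2$ in \cite{GY} starts from Schmid's list of the six types of longest minimal
zero-sum sequences \cite{Sc11}. It also uses the corresponding list in rank two and the case of
$2$-groups, and it determines the missing sums in a long case analysis. For even $n$ a second
proof follows from \cite[Section 3]{GWY}, by way of results on $\nu_p$ and $\eta$ for
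$p$-groups. That method does not apply to odd $n\ge3$. The proof for $r=4$ quotes the
classification of Chen and Savchev \cite{CS14}.

In Section \ref{3} we prove \eqref{main} for $r\le2$ and all $n$ from first principles
(Theorem \ref{3.2} and Corollary \ref{3.3}). The nonzero elements of $G/2G\cong C_2^3$ form a
Fano plane, and it is enough to show that the missing sums do not cover a line. One exchange
argument (Lemma \ref{3.1}) achieves this, and the missing sums are never computed. In Section
\ref{4} we prove \eqref{main} for $r=4$ and odd $n>50$ (Theorem \ref{4.4}). Most of that section
is a direct proof of the part of the Chen--Savchev theorem that is needed. The only result it
quotes is a theorem of Bovey, Erd\H os, and Niven on cyclic groups.

Several tools come from earlier work. Completing $T$ to a minimal zero-sum sequence is the
starting point of \cite{GY}, and the last step in the proof of Theorem \ref{4.4} condenses the
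argument given there. Splitting a sequence into blocks with sums in $2G$ is the classical
inductive method (see \cite{Sc11,CS14} for these groups), and the defect of a block is adapted
from \cite{CS14}. Summation over the lines of the Fano plane is used in a related way in
\cite[Section 5.1]{PRT}. The binary code formed by the blocks is studied by Fourier analysis in
\cite[Section 2]{GWY} and in \cite{Li26}, and the group algebra computation in Section \ref{4}
is a variant of Olson's \cite{Ol69}.

\section{Background on sequences and blocks}\label{2}

We use the notation of \cite{GY}. A \emph{sequence} over $G$ is an element
$S=g_1\cdot\ldots\cdot g_\ell$ of the free abelian monoid $\mathcal F(G)$. Its length is $|S|$,
its sum is $\sigma(S)$, the multiplicity of $g$ in $S$ is $\mathsf v_g(S)$, and $\Sigma(S)$ is
the set of sums of its nontrivial subsequences. It is \emph{zero-sum free} if
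$0\notin\Sigma(S)$. The set of minimal zero-sum sequences is denoted by $\mathcal A(G)$.

From now on $G=C_2^r\oplus C_{2n}$ with $r,n\in\N$. Then $2G$ is cyclic of order $n$, and
$V=G/2G$ is an $\F_2$-vector space of dimension $r+1$. A bar denotes the image in $V$. A
\emph{block} is a nontrivial sequence with sum in $2G$, and it is \emph{short} if its length is
at most two. A sequence $R$ is \emph{reduced} if it contains no short block. This means that its
terms have distinct nonzero images, and we write $\ov R$ for the set of these images. By
removing short blocks one at a time, every sequence can be written as a product of short blocks
and a reduced sequence.

\begin{lemma}\label{2.1}
If $U\in\mathcal A(G)$ is a product of $k$ blocks, then $k\le n$. If $k=n$, then all these
blocks have the same sum, and this sum generates $2G$.
\end{lemma}

\begin{proof}
Let $h_1,\ldots,h_k\in2G$ be the sums of the blocks. By minimality, the partial sums
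$h_1+\ldots+h_j$ with $j\in[1,k]$ are distinct, so $k\le n$. If $k=n\ge2$, they exhaust $2G$.
Interchanging $h_1$ and $h_2$ affects only the first of them, so $h_1=h_2$. As the numbering is
arbitrary, all $h_i$ are equal, and their multiples exhaust $2G$.
\end{proof}

For a zero-sum free sequence $T$ we put
\[
Y(T)=\{y\in G\colon Ty\text{ is zero-sum free}\}=-\big(G^\bullet\setminus\Sigma(T)\big).
\]
For $y\in Y(T)$ let $y'=-\sigma(T)-y$. Then $Tyy'\in\mathcal A(G)$, and hence $y'\in Y(T)$.

\begin{lemma}\label{2.2}
Let $\ell\in\N$ with $\mathsf d(G)\ge\ell+1$. Suppose that for every zero-sum free $T$ of length
$\ell$ some homomorphism $\chi\colon G\to\F_2$ is equal to $1$ on $Y(T)$. Then
$\nu(G)=\nu_2(G)=\mathsf d(G)-1=\ell$.
\end{lemma}

\begin{proof}
We may take $\chi\ne0$, and then \eqref{def} holds with $H=\ker\chi$. Since $\Sigma(T)$ can only
grow when terms are added, $\nu_2(G)\le\ell$. If $Ty_1y_2$ is zero-sum free of length
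$\mathsf d(G)$, then $Y(T)$ contains $y_1$, $y_2$, and $y_1+y_2$, so \eqref{def} fails for $T$.
Thus $\ell\le\mathsf d(G)-1\le\nu(G)\le\nu_2(G)\le\ell$.
\end{proof}

\section{On the groups $C_2^2\oplus C_{2n}$}\label{3}

Let $G=C_2^2\oplus C_{2n}$ with $n\ge1$. A \emph{line} is a three-element subset of $V^\bullet$
with sum zero. There are seven points and seven lines, and each point lies on three lines. The
set $V^\bullet$ has sum zero, and none of its subsets of size one or two has. Taking
complements, we see that
\begin{equation}\label{sizes}
\text{a subset of $V^\bullet$ with sum zero has $0$, $3$, $4$, or $7$ elements.}
\end{equation}

\begin{lemma}\label{3.1}
Let $U=P_1\cdot\ldots\cdot P_mQ\in\mathcal A(G)$ have length $2n+2$, where the $P_i$ are short
blocks and $Q$ is reduced.
\begin{enumerate}
\item We have $m=n-1$ and $|Q|=4$, and no term of $U$ lies in $2G$. The element $g=\sigma(Q)$
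generates $2G$, and $\sigma(P_i)=g$ for all $i$.
\item If $u$ is a term of some $P_i$, and $Q'\mid Q$ satisfies $\ov{\sigma(Q')}=\ov u$, then
$\sigma(Q')=u$ and $2u=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{sizes} we have $|Q|\in\{0,3,4,7\}$. Suppose that $|Q|=7$. Then $m\ge n-2$, and
each line splits $Q$ into a block $B$ of length three and a block of length four. Lemma
\ref{2.1} gives $2\sigma(B)=\sigma(Q)$. Summing over the seven lines yields
$6\sigma(Q)=7\sigma(Q)$. Hence $\sigma(Q)=0$ and $U=Q$, although $|U|$ is even.

If $|Q|=0$, then $m>n$, contrary to Lemma \ref{2.1}. So $Q$ is a block of length at most four,
and $m\le n-1$. Now $|U|=2n+2$ forces $m=n-1$, $|Q|=4$, and $|P_i|=2$ for all $i$. A term in
$2G$ would split some $P_i$ into two blocks, giving $n+1$ blocks in all. The remaining claims
follow from Lemma \ref{2.1}.

2. Write $P_i=uv$ and $Q=Q'Q''$, and replace these two blocks by $vQ'$ and $uQ''$. We again have
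$n$ blocks, and their common sum is still $g$: for $n\ge3$ some block is unchanged, and for
$n=2$ the group $2G$ has only one generator. Thus $v+\sigma(Q')=g=u+v$, that is,
$\sigma(Q')=u$. By symmetry $\sigma(Q')=v$, so $2u=g$.
\end{proof}

\begin{theorem}\label{3.2}
If $G=C_2^2\oplus C_{2n}$ with $n\ge1$, then $\nu(G)=\nu_2(G)=\mathsf d(G)-1=2n$.
\end{theorem}

\begin{proof}
If $(e_1,e_2,e_3)$ is a basis with $\ord(e_3)=2n$, then $e_1e_2e_3^{2n-1}$ is zero-sum free. We
apply Lemma \ref{2.2} with $\ell=2n$. Let $T$ be zero-sum free of length $2n$, and assume, as we
may, that $Y=Y(T)$ is nonempty. Lemma \ref{3.1} applies to $Tyy'$ for every $y\in Y$. Hence
$0\notin\ov Y$, and no term of $T$ lies in $2G$.

It suffices to show that $\ov Y$ contains no line. Indeed, choose a basis of
$\langle\ov Y\rangle$ inside $\ov Y$, and a linear form on $V$ that is $1$ on this basis. If
$\ov Y$ contains no line, then each of its elements is a sum of one or three basis vectors, so
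the form is $1$ on all of $\ov Y$.

Suppose, then, that $\ov Y$ contains a line $L$. Write $T=P_1\cdot\ldots\cdot P_mR$ with blocks
$P_i$ of length two and $R$ reduced. The set $\ov R$ has even size and sum $p=\ov{\sigma(T)}$,
and $\ov{y'}=\ov y+p$ for all $y\in Y$.

\smallskip\noindent
CASE 1: $p\ne0$.

The set $\ov Y$ is invariant under translation by $p$. So it avoids $\{0,p\}$ and contains
$L\cup(L+p)$, which gives $\ov Y=V\setminus\{0,p\}$. The symmetric difference
$\ov R\,\triangle\,\{p\}$ has odd size and sum zero, so by \eqref{sizes} it is a line or all of
$V^\bullet$. If it were a line through $p$, then $\ov R=\{\ov y,\ov{y'}\}$ for some $y\in Y$,
and $Tyy'$ would be a product of $n+1$ blocks. Therefore $R$ has terms $a,b,c$ whose images form
a line avoiding $p$.

Choose $y\in Y$ with $\ov y=\ov a$. Then $\ov{y'}=\ov a+p\notin\{\ov a,\ov b,\ov c\}$. Remove
from $Ryy'$ the block $ay$, and also the block $zy'$ if $R$ has a term $z$ with
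$\ov z=\ov{y'}$. What is left is reduced and contains $bc$, so Lemma \ref{3.1}.2 gives $a=b+c$.
By symmetry $b=a+c$ and $c=a+b$. Adding the three equations we get $a+b+c=0$, but $T$ is
zero-sum free.

\smallskip\noindent
CASE 2: $p=0$.

Now $yy'$ is a short block for every $y\in Y$, so Lemma \ref{3.1} applies to $Tyy'$ with $Q=R$.
Thus $m=n-2$ and $R=a_1a_2a_3a_4$, and $g=\sigma(R)\ne0$ generates $2G$ and is the sum of each
$P_i$. Moreover,
\begin{equation}\label{half}
R'\mid R\ \text{ and }\ \ov{\sigma(R')}\in\ov Y
\quad\text{imply}\quad\sigma(R')\in Y\ \text{ and }\ 2\sigma(R')=g.
\end{equation}
Six of the seven lines have the form $\{\ov{a_i},\ov{a_j},\ov{a_i}+\ov{a_j}\}$. If $L$ were one
of them, \eqref{half} would give $g=2a_i+2a_j=2g$. So $L$ is the seventh line
$V^\bullet\setminus\ov R=\{\ov{a_i}+\ov{a_j}\colon i\ne j\}$, and by \eqref{half} we have
$a_i+a_j\in Y$ and $2a_i+2a_j=g$ whenever $i\ne j$. Hence all $2a_i$ are equal to one element
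$h\in2G$ with $2h=g\ne0$. In particular $n\ge3$, so $m\ge1$.

Let $u$ be a term of $P_1$, and apply Lemma \ref{3.1}.2 to it. If $\ov u=\ov{a_i}$, then
$g=2a_i=h$, which is impossible. So $\ov u\in L$, and after renumbering $u=a_1+a_2$. Take
$y=a_1+a_3\in Y$. The subsequence $uya_2a_3$ of $Ty$ has sum $3h\in\langle g\rangle$ and is
disjoint from the $n-3$ blocks $P_2,\ldots,P_m$. As $Ty$ is zero-sum free, $3h+jg\ne0$ for all
$j\in[0,n-3]$. This leaves $3h\in\{g,2g\}=\{2h,4h\}$, so $h=0$, a contradiction.
\end{proof}

\begin{corollary}\label{3.3}
If $G_1=C_2\oplus C_{2n}$ with $n\ge1$, then $\nu(G_1)=\nu_2(G_1)=\mathsf d(G_1)-1=2n-1$.
\end{corollary}

\begin{proof}
Clearly $\mathsf d(G_1)\ge2n$. Write $G=G_1\oplus\langle f\rangle$ with $\ord(f)=2$. If
$T\in\mathcal F(G_1)$ is zero-sum free of length $2n-1$, then $Tf$ is zero-sum free, and the set
$Y(T)$, formed in $G_1$, lies in $Y(Tf)$. Restrict to $G_1$ the homomorphism found above for
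$Tf$, and use Lemma \ref{2.2}.
\end{proof}

\begin{remark}
Theorem \ref{3.2} also follows quickly from the theorem $\mathsf d(G\oplus C_2)=2n+2$ of Baayen
and van Emde Boas \cite{Ba69}. Let $f$ generate the new summand. If $y_1,y_2,y_3\in Y(T)$, not
necessarily distinct, had sum $2s$ with $s\in G$, then the three elements $f+s-y_i$ would have
the pairwise sums $y_1,y_2,y_3$. So $T\prod_{i=1}^3(f+s-y_i)$ would be zero-sum free of length
$2n+3$. Hence $\ov{Y(T)}$ contains neither $0$ nor a line.
\end{remark}

\section{On the groups $C_2^4\oplus C_{2n}$}\label{4}

Let $G=C_2^4\oplus C_{2n}$ with $n>50$ odd, so that $\dim V=5$. We need one fact about cyclic
groups.

\begin{proposition}[Bovey--Erd\H os--Niven \cite{BEN}]\label{4.1}
If $0\le k<n/2$, then every zero-sum free sequence of length $n-k$ over $C_n$ has a term of
multiplicity at least $n-2k+1$.
\end{proposition}

Call $(e,S)$ an \emph{affine pair} if $e\in G$ has order $2n$, the sequence $S$ has length
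eight, and the images of its terms in $G/\langle e\rangle\cong C_2^4$ are the eight points at
which some linear form takes the value $1$. In the next lemma we extend the sums of blocks to a
rational weight function on the terms. The affine pair is then read off from the denominators.

\begin{lemma}\label{4.2}
Let $g$ generate $2G$, let $m\in[1,26]$, and let $R\in\mathcal F(G)$ satisfy
$Rg^{n-m}\in\mathcal A(G)$ and $|R|\ge2m+5$. Then $|R|=2m+5$. If $m\ge3$, then $R=e^{2m-3}S$ for
an affine pair $(e,S)$.
\end{lemma}

\begin{proof}
We use induction on $m$. Let $R=g_1\cdot\ldots\cdot g_N$ and $I=[1,N]$, and put
$R(B)=\prod_{i\in B}g_i$ for $B\subseteq I$. With symmetric difference as addition,
\[
\CC=\{B\subseteq I\colon\sigma(R(B))\in2G\}
\]
is an $\F_2$-vector space of dimension at least $N-5\ge2$, and $I\in\CC$. Call its members other
than $\emptyset$ and $I$ \emph{proper}. As $Rg^{n-m}$ is minimal, we can write
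$\sigma(R(B))=x(B)g$ for $B\in\CC$, where
\[
x(\emptyset)=0,\qquad x(I)=m,\qquad x(B)\in[1,m-1]\ \text{ for proper }B.
\]
In particular, $m=1$ does not occur. Since $2(m-1)<n$, the function $x$ is additive on disjoint
members of $\CC$. It follows that $R(B)g^{n-x(B)}\in\mathcal A(G)$ for proper $B$. By induction,
the defect $\delta(B)=|B|-2x(B)$ of a proper $B$ is therefore at most $5$. Together with
$\delta(B)+\delta(I\setminus B)=\delta(I)\ge5$, this gives
\begin{equation}\label{defect}
0\le\delta(B)\le10\quad\text{for all }B\in\CC.
\end{equation}
For $i\in I$ let $c_i\colon\CC\to\F_2$ be the linear form with $c_i(B)=1$ exactly if $i\in B$.
We prove three assertions.

\begin{enumerate}
\item[\bf A1.] There are $t_1,\ldots,t_N\in\Q$ such that $2x(B)=\sum_{i\in B}t_i$ for all
$B\in\CC$, and such that the forms $c_i$ with $t_i\ne0$ are pairwise distinct.
\item[\bf A2.] The least common denominator $q$ of the $t_i$ is even.
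\item[\bf A3.] Let $A=\{i\colon qt_i\text{ is odd}\}$, $\EE=\{A\cap B\colon B\in\CC\}$, and
$W=\langle\ov{g_i}\colon i\notin A\rangle$. Then $|A|=8$, $\dim\EE=4$, and $\dim W\le1$. All
members of $\EE$ have even size, and none has size two.
\end{enumerate}

\smallskip
{\it Proof of {\bf A1}}. Let $\lambda\notin\{0,c_1,\ldots,c_N\}$ be a linear form on $\CC$. We
show that $\sum_{B\in\CC}(-1)^{\lambda(B)}x(B)=0$.

Choose a smallest $B_1\in\CC$ with $\lambda(B_1)=1$. It is not a disjoint union of two nonempty
members of $\CC$, so $|B_1|\le\dim V+1=6$. Hence at most six of the nonzero forms $\lambda+c_i$
vanish at $B_1$. Given $k\ge1$ nonzero forms, some vector has value $1$ under more than $k/2$ of
them, because the average number is $k/2$ and the zero vector contributes none. Using this at
most twice, we get a subspace $\CC'\ni B_1$ with $|\CC'|\le8$ on which neither $\lambda$ nor any
$\lambda+c_i$ vanishes identically. For every coset $D$ of $\CC'$ and every $i\in I$ it follows
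that
\[
\sum_{B\in D,\ i\in B}(-1)^{\lambda(B)}
=\frac12\sum_{B\in D}\big((-1)^{\lambda(B)}-(-1)^{\lambda(B)+c_i(B)}\big)=0.
\]
So $\sum_{B\in D}(-1)^{\lambda(B)}\sigma(R(B))=0$ and $\sum_{B\in D}(-1)^{\lambda(B)}|B|=0$. By
the first equation, $n$ divides $s=\sum_{B\in D}(-1)^{\lambda(B)}x(B)$. By the second equation
and \eqref{defect}, $|2s|\le8\cdot10<2n$. Thus $s=0$, and we sum over all $D$.

By Fourier inversion, $x$ is a rational linear combination of $1$ and the functions
$(-1)^{c_i}$, where we keep one index for each distinct form. As $x(\emptyset)=0$, this is
{\bf A1}.

\smallskip
{\it Proof of {\bf A2}}. Let $\F_2[V]$ be the group algebra, with basis $(X^v)_{v\in V}$, and
consider
\[
\Pi=\prod_{i=1}^{N-1}\big(1+X^{\ov{g_i}}Z^{qt_i}\big)\in\F_2[V][Z,Z^{-1}].
\]
The $i$th factor is congruent to $1+X^{\ov{g_i}}$ modulo $1+Z$. A product of six elements of the
form $1+X^v$ is zero, since every fiber of a linear map $\F_2^6\to V$ has even size. Hence
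$(1+Z)^{N-6}$ divides $\Pi$. The coefficient of $X^0$ in $\Pi$ is
\[
\sum_{B\in\CC,\ N\notin B}Z^{2qx(B)}=f(Z^{2q}),
\quad\text{where } f\in\F_2[Z],\ f(0)=1,\ \deg f\le m-1.
\]
If $q$ were odd, then $1$ would be a root of $Z^{2q}+1$ of multiplicity exactly two, and so a
root of $f(Z^{2q})$ of multiplicity at most $2m-2$. This contradicts $N-6\ge2m-1$.

\smallskip
{\it Proof of {\bf A3}}. By {\bf A2} and the minimality of $q$, the set $A$ is nonempty. For
$B,B'\in\CC$,
\[
\sum_{i\in B\cap B'}qt_i=q\big(x(B)+x(B')-x(B+B')\big)
\]
is even. So any two members of $\EE$, equal or not, meet in an even number of points. In other
words $\EE\subseteq\EE^\perp$ in $\F_2^A$, and $k=\dim\EE$ satisfies $2k\le|A|$. The $c_i$ with
$i\in A$ induce distinct linear forms on $\EE$, all equal to $1$ at $A\in\EE$. Thus
$2k\le|A|\le2^{k-1}$, which forces $k\ge4$. Also, $\EE$ has no member $\{i,j\}$ of size two,
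since this would give $c_i=c_j$. Next,
\begin{equation}\label{kernel}
\EE=\{P\subseteq A\colon\ov{\sigma(R(P))}\in W\},
\end{equation}
so $k\le|A|-k\le5-\dim W$. Hence either $k=4$, $|A|=8$, and $\dim W\le1$, or $k=5$ and $|A|=10$.

The second case would give a self-dual code of length ten without words of weight two. It is
well known that there is none, and we recall the reason. By taking complements, all sizes in
$\EE$ lie in $\{0,4,6,10\}$. The map $P\mapsto|P|/2\bmod2$ is a nonzero linear form on $\EE$,
whose kernel consists of $\emptyset$ and $15$ sets of size four. Each index lies in none or
eight of these sets, but $8\nmid60$. This proves {\bf A3}.

\smallskip
The linear map $\EE\to W$, $P\mapsto\ov{\sigma(R(P))}$, has a kernel of dimension at least
three. So there is some $P\in\CC$ with $\emptyset\ne P\subsetneq A$. The $N-7$ elements
\begin{equation}\label{list}
\sigma(R(A\setminus P))\quad\text{and}\quad g_i\ \ (i\notin A)
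\end{equation}
have images in $W$, and their sum lies in $2G$. Suppose that $j$ of them lie in $2G$. As
$|W|\le2$, the others are even in number, and any two of them have their sum in $2G$. Every
pairing of these thus yields a partition of $I$ into
\[
1+j+\frac{N-7-j}{2}=\frac{N-5+j}{2}\ge m
\]
nonempty members of $\CC$. Since $x$ is additive and $x(I)=m$, we get $N=2m+5$ and $j=0$, and
any two of the $2m-2$ elements \eqref{list} add up to $g$.

If $m\ge3$, these elements are therefore all equal to some $e\notin2G$ with $2e=g$. Then
$\ord(e)=2n$, $G/\langle e\rangle=V/W$, and $R=e^{2m-3}R(A)$. By \eqref{kernel} and {\bf A3},
the images of the eight terms of $R(A)$ in $V/W$ are distinct and satisfy no linear relation
with an odd number of terms. So some linear form is $1$ on all of them, and $(e,R(A))$ is an
affine pair.
\end{proof}

For $n>70$ the next statement is contained in \cite[Theorem 5.9]{CS14}.

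\begin{proposition}\label{4.3}
If $U\in\mathcal A(G)$ and $|U|\ge2n+5$, then $U=e^{2n-3}S$ for an affine pair $(e,S)$.
\end{proposition}

\begin{proof}
A reduced sequence has at most $31$ terms, so $U$ contains $n-13$ disjoint short blocks. They do
not exhaust $U$, so their sums form a zero-sum free sequence over $2G$. By Proposition \ref{4.1}
we can write $U=P_1\cdot\ldots\cdot P_{n-25}R$, with short blocks $P_i$ that all have the same
sum $g$. Since $\ord(g)>n-25>n/2$, the element $g$ generates $2G$.

The sequences $Rg^{n-25}$ and $RP_ig^{n-26}$ lie in $\mathcal A(G)$, and we have $|R|\ge55$ and
$|RP_i|\ge57$. Lemma \ref{4.2} gives $R=e^{47}S$ and $RP_i=e_i^{49}S_i$ for affine pairs $(e,S)$
and $(e_i,S_i)$. Comparing multiplicities, we find $e_i=e$ and $P_i=e^2$ for all $i$.
\end{proof}

\begin{theorem}\label{4.4}
If $G=C_2^4\oplus C_{2n}$ with $n>50$ odd, then $\nu(G)=\nu_2(G)=\mathsf d(G)-1=2n+3$.
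\end{theorem}

\begin{proof}
We first check the known bound $\mathsf d(G)\ge2n+4$, using the example from \cite{CS14}. Write
$G=C_2^4\oplus\langle f\rangle$, and let $\{a_1,\ldots,a_8\}$ be the complement of a subgroup of
index two in $C_2^4$. This set has sum zero. Its zero-sum subsets have even size different from
two, and hence also from six. As $4\cdot\frac{n+1}2f=2f$, every subsequence sum of
$f^{2n-3}\prod_{i=1}^7(a_i+\frac{n+1}2f)$ that lies in $\langle f\rangle$ is one of
$f,\ldots,(2n-1)f$. So this sequence is zero-sum free.

We now apply Lemma \ref{2.2} with $\ell=2n+3$. Let $T$ be zero-sum free of length $2n+3$ with
$Y=Y(T)$ nonempty. For every $y\in Y$, Proposition \ref{4.3} gives $Tyy'=e^{2n-3}S_y$ with an
affine pair $(e,S_y)$. In particular $y\notin2G$. The element $e$ is the only repeated term of
$T$, so it does not depend on $y$.

If $\mathsf v_e(T)<2n-3$, then $e\in\{y,y'\}$ for all $y\in Y$, so
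$Y\subseteq\{e,-\sigma(T)-e\}$. Then $\ov Y$ consists of one or two nonzero vectors, and some
linear form is $1$ on $\ov Y$.

If $\mathsf v_e(T)=2n-3$, then $S_y$ consists of $y$, $y'$, and the six terms of $T$ different
from $e$. Let $\chi_y$ be the linear form on $G/\langle e\rangle$ that is $1$ on the images of
the terms of $S_y$. Two distinct linear forms on $C_2^4$ are both $1$ at no more than four
points. Hence $\chi_y$ does not depend on $y$, and it induces a homomorphism $G\to\F_2$ that is
$1$ on $Y$.
\end{proof}

\end{document}
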